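\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Q}{{\mathcal Q}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title{Lightlikeness preservers of pseudo-Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{51B20, 51A50, 15A63}
\keywords{pseudo-Euclidean space, light cone, quadric, adjacency preserving map}

\maketitle

\begin{abstract}
We consider the real pseudo-Euclidean space of signature $(p,q)$, where $p,q\ge 2$, and its transformations which send lightlike pairs of points to lightlike pairs. Injectivity, surjectivity and continuity are not assumed. Mori and \v{S}emrl described such transformations for the $4$-dimensional Minkowski space and asked what happens for more general forms. We prove that for $|p-q|\ge 2$ every such transformation is a similarity or it sends the complement of a null hyperplane into a single light cone or null hyperplane. For $|p-q|\le 1$ this dichotomy holds for all measurable transformations and fails in general. On the conformal compactification the exceptional set can be reduced to a maximal singular subspace.
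\end{abstract}

\section{Introduction}
By Alexandrov's fundamental theorem of chronogeometry \cite{Al}, a bijection of Minkowski space preserving light cones in both directions is a similarity. Lester \cite{Lester} extended this to other indefinite forms. The theorem is a close relative of Chow's theorem on Grassmann graphs \cite{Chow}.

The problem becomes much harder if bijectivity is dropped and lightlikeness is preserved in one direction only. There are results on matrix spaces and finite Minkowski spaces where distinct adjacent elements are required to have distinct images \cite{HuS,Orel,Semrl}. Without this requirement, continuous transformations of the $4$-dimensional Minkowski space were described by de Seguins Pazzis and \v{S}emrl \cite{SS}. Mori and \v{S}emrl \cite{MS} removed the continuity: every lightlikeness preserver of this space is a similarity, or it sends the complement of a point into a light cone, or it sends the complement of a lightlike line into a lightlike line. They indicate that most of their arguments work for Minkowski spaces of higher dimension. As an open problem, which they regard as highly challenging, they ask what happens if the Lorentz form is replaced by a more general symmetric bilinear form \cite[Section 1]{MS}.

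We answer this question for all non-degenerate indefinite real forms which are not Lorentzian, i.e.\ for all signatures $(p,q)$ with $p,q\ge 2$. It turns out that the answer depends on $|p-q|$. Also, there are degenerate preservers whose range is dense.

Our strategy is taken from Pankov's paper \cite{Pankov}, which concerns maps preserving adjacency in one direction and defined on a Grassmann graph with the degenerate codes removed. It is shown there that large cliques must go to maximal cliques; the map is then extended to missing subspaces by intersecting these cliques and is identified by the Fundamental Theorem of Projective Geometry. In our setting, the graph is a real quadric and the removed part is the cone at infinity. Since all maximal cliques have the cardinality of the continuum, the counting arguments of \cite{Pankov} are replaced by estimates of the dimension spanned by the image of a clique.

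The connection between non-injective line preserving maps and valuations is known from \cite{CV,HS}; see \cite{Struyve} for epimorphisms of buildings. The translations in Lemma \ref{lemma-dich} come from this circle of ideas, and our counterexample is modelled on Monsky's colouring \cite{Monsky}.

\section{Result}
Let $M$ be a finite-dimensional real vector space with a non-degenerate symmetric bilinear form $(\cdot,\cdot)$ of signature $(p,q)$. We write $Q(x)=(x,x)$. Points $x,y\in M$ are {\it lightlike} if $Q(x-y)=0$; the case $x=y$ is allowed. The {\it light cone} with vertex $x$ consists of all points lightlike to $x$. A {\it null hyperplane} is a set $\{x:(x,v)=t\}$, where $v\ne 0$ and $Q(v)=0$. A {\it similarity} is a map $x\mapsto Ax+b$ such that $A$ is linear and $Q(Ax)=\kappa Q(x)$ for all $x$ and a fixed $\kappa\ne 0$. A transformation of $M$ {\it preserves lightlikeness} if the images of any two lightlike points are lightlike.

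\begin{theorem}\label{main-1}
Let $p,q\ge 2$. Every lightlikeness preserving map $\varphi:M\to M$ satisfies at least one of the following conditions:
\begin{enumerate}
\item[{\rm (1)}] $\varphi$ is a similarity;
\item[{\rm (2)}] there is a null hyperplane $N$ such that $\varphi(M\setminus N)$ is contained in a light cone or in a null hyperplane;
\item[{\rm (3)}] $|p-q|\le 1$, the map $\varphi$ is not Lebesgue measurable and each of its non-empty fibres is dense in $M$.
\end{enumerate}
Whenever $|p-q|\le 1$, there are lightlikeness preserving maps for which both {\rm (1)} and {\rm (2)} fail.
\end{theorem}

In particular, a continuous lightlikeness preserver is a similarity or its whole range lies in a light cone or a null hyperplane.

Now, let $V$ be a real vector space of dimension $2r+d$ with a symmetric bilinear form of signature $(r,r+d)$, $d\ge 0$. A linear subspace is {\it singular} if the form vanishes on it identically. Singular subspaces of dimension $1,2,3$ are called {\it points}, {\it lines}, {\it planes}. Denote by $\Q$ the set of all points and by $\Q(X)$ the set of points contained in a subspace $X\subset V$. A map of a subset of $\Q$ to $\Q$ {\it preserves orthogonality} if it sends orthogonal points to orthogonal (possibly equal) points. For $r=\min(p,q)+1$ and $d=|p-q|$ the quadric $\Q$ is the conformal compactification of $M$; see Subsection \ref{sub-inf}.

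\begin{theorem}\label{main-2}
Let $r\ge 3$. Every orthogonality preserving map $f:\Q\to\Q$ satisfies at least one of the following conditions:
\begin{enumerate}
\item[{\rm (1)}] $f$ is induced by a linear similarity of $V$;
\item[{\rm (2)}] there are a maximal singular subspace $S$ and a point $c$ such that $f(x)\perp c$ for all points $x\not\subset S$;
\item[{\rm (3)}] $d\le 1$, the map $f$ is not Lebesgue measurable and each of its non-empty fibres is dense in $\Q$.
\end{enumerate}
Whenever $d\le 1$, there are orthogonality preserving maps for which both {\rm (1)} and {\rm (2)} fail.
\end{theorem}

\begin{rem}{\rm
In Theorem \ref{main-2}, the dimension of $S$ cannot be lowered. Let $S,S'$ be disjoint maximal singular subspaces, so that $V=S\oplus S'\oplus(S+S')^{\perp}$. Let $f$ fix the points of $S$ and send every other point to its projection on $S'$. This map preserves orthogonality. If $c\not\subset S$, then the points $x\subset S$ with $f(x)\not\perp c$ span $S$. If $c\subset S$, then $f(x)\not\perp c$ for all $x\not\perp c$.
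}\end{rem}

\begin{rem}\label{rem-dense}{\rm
In contrast to \cite{MS} and Theorem \ref{main-2}, the exceptional set in Theorem \ref{main-1} cannot always be chosen to consist of mutually lightlike points. Take an affine line $B\subset M$ whose direction is not isotropic and a $2$-dimensional singular subspace $\Pi\subset M$. There is a countable dense set $D\subset M$ such that the functionals $(y,\cdot)|_{\Pi}$, $y\in D$ are pairwise linearly independent. Then any two points of $D$ are lightlike to a common point of $\Pi$. Let $\varphi$ map $B$ onto $D$ in any way. Each $x\notin B$ is lightlike to at most two points of $B$, and we choose $\varphi(x)\in\Pi$ lightlike to their images. Distinct points of $B$ are not lightlike, so $\varphi$ preserves lightlikeness. If a set of mutually lightlike points is removed from $M$, then the image of the rest is still dense.

We do not determine the smallest exceptional set which is always sufficient in Theorem \ref{main-1}, and we do not list the individual maps of types (2) and (3).
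}\end{rem}

\section{Preliminaries}
From now on, $r\ge 3$.

\subsection{Maximal cliques of the quadric}
The maximal cliques of the orthogonality relation on $\Q$ are the sets $\Q(T)$, where $T$ is a maximal singular subspace; such subspaces are $r$-dimensional. (If $r=3$ and $d=0$, then $\Q$ is the Klein quadric and these cliques are the stars and tops of the Grassmann graph of $2$-dimensional subspaces of $\R^4$.) The following standard facts will be used without reference.
\begin{enumerate}
\item[$\bullet$] A point orthogonal to a maximal singular subspace is contained in it. So, for maximal singular subspaces $T,T'$ the restriction of the form to $T\times T'$ has rank $r-\dim(T\cap T')$.
\item[$\bullet$] A non-degenerate subspace which contains a point is spanned by points.
\item[$\bullet$] Any two lines can be joined by a sequence of lines in which consecutive members lie in a common plane.
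\end{enumerate}
A {\it frame} is a set of $2r$ points where every point $a$ is non-orthogonal to precisely one other point, denoted by $a'$. A frame spans a subspace of signature $(r,r)$ whose orthogonal complement is negative definite or zero.

For a maximal singular subspace $T$ and a point $x\not\subset T$ we put
$$T_x=x+(x^{\perp}\cap T).$$
This is the only maximal singular subspace which contains $x$ and meets $T$ in dimension $r-1$.

\begin{lemma}\label{lemma-proj}
Let $E,E'$ be maximal singular subspaces and let $y$ be a point which is not orthogonal to $I=E\cap E'$. Then
$$E\cap E'_y=I\cap y^{\perp}\;\mbox{ and }\;E_y\cap E'_y=y+(I\cap y^{\perp}).$$
\end{lemma}

\begin{proof}
Take a point $c\subset I$ with $c\not\perp y$. Then $E\subset c^{\perp}$, $E_y\cap c^{\perp}=E\cap y^{\perp}$ and $E'_y\cap c^{\perp}=E'\cap y^{\perp}$. Both equalities follow.
\end{proof}

We need the Fundamental Theorem of Projective Geometry in its non-surjective form \cite{Faure}: if a map between projective spaces sends every line injectively into a line and its image is not contained in a line, then it is induced by an injective semilinear map. For real spaces this map is linear, since the identity is the only endomorphism of the field $\R$.

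\subsection{Points at infinity}\label{sub-inf}
Changing the sign of the form on $M$ if necessary, we assume that $p\le q$. Consider $V=M\oplus\R^2$ with the quadratic form $Q(x)-st$. Then $r=p+1$ and $d=q-p$. We identify $x\in M$ with the point $\langle(x,1,Q(x))\rangle$. Lightlikeness becomes orthogonality, and $M$ consists of all points non-orthogonal to $\omega=\langle(0,0,1)\rangle$. The points of $\omega^{\perp}$ are said to be {\it at infinity}; they form a nowhere dense set of measure zero in $\Q$.

The set of points of $M$ orthogonal to $c\in\Q$ is a light cone if $c\in M$, and it is empty if $c=\omega$. For the remaining $c$ it is a null hyperplane, and all null hyperplanes arise in this way. A linear similarity of $V$ which fixes $\omega$ induces a similarity of $M$.

\section{General lemmas}
Let $f$ be an orthogonality preserving map defined on a subset $D\subset\Q$. For a singular subspace $S$ we denote by $W(S)$ the subspace spanned by all $f(x)$ with $x\in D\cap\Q(S)$. This subspace is singular. If $S\perp S'$, then $W(S)\perp W(S')$.

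In Sections 4--6, we assume that $D=\Q$ and
\begin{equation}\label{eq-N}
\mbox{for every point $c$ there is a point $x$ with $f(x)\not\perp c$}
\end{equation}
(otherwise, the condition (2) of Theorem \ref{main-2} holds).

\begin{lemma}\label{lemma-g1}
We have $\dim W(S)\ge\dim S$ for every singular subspace $S$.
\end{lemma}

\begin{proof}
We use induction on $\dim S$. Take a point $s\subset S$ and a point $x$ with $f(x)\not\perp f(s)$. Then $x^{\perp}\cap S$ is a hyperplane of $S$. The subspace $W(x^{\perp}\cap S)$ is orthogonal to $f(x)$, so it does not contain $f(s)$.
\end{proof}

Therefore, every maximal clique $\Q(T)$ goes into a unique maximal clique, namely $\Q(W(T))$. If $f(x)\not\subset W(T)$, then $W(T_x)$ contains $f(x)$ and meets $W(T)$ in dimension $r-1$, i.e.
\begin{equation}\label{eq-proj}
W(T_x)=W(T)_{f(x)}.
\end{equation}

\begin{lemma}\label{lemma-g2}
For every maximal singular subspace $T$ there is a maximal singular subspace $T'$ such that $W(T)\cap W(T')=0$ and, consequently, $T\cap T'=0$.
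\end{lemma}

\begin{proof}
Choose $T'$ for which $I=W(T)\cap W(T')$ has the least dimension. If $I\ne 0$, then $f(x)\not\perp I$ for some point $x$. By \eqref{eq-proj} and Lemma \ref{lemma-proj}, the intersection of $W(T)$ and $W(T'_x)$ is smaller than $I$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma-g3}
We have $\dim W(S)=\dim S$ for every singular subspace $S$. In particular, $f$ sends every line into a line and is not constant on it.
\end{lemma}

\begin{proof}
Let $T$ be a maximal singular subspace containing $S$ and let $T'$ be as in Lemma \ref{lemma-g2}. The subspace $S'=S^{\perp}\cap T'$ has dimension $r-\dim S$. Since $W(S)\perp W(S')$ and the form is non-degenerate on $W(T)\times W(T')$, we get
$$\dim W(S)\le r-\dim W(S')\le \dim S.$$
The reverse inequality is Lemma \ref{lemma-g1}.
\end{proof}

A frame is called {\it good} if $f(a)\not\perp f(a')$ for each of its points $a$. The image of a good frame is a frame.

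\begin{lemma}\label{lemma-g4}
Any orthogonal points $a_1,a_2$ with $f(a_1)\ne f(a_2)$ belong to a good frame.
\end{lemma}

\begin{proof}
Take a maximal singular subspace $T\supset a_1+a_2$ and $T'$ as in Lemma \ref{lemma-g2}. Choose points $a_3,\dots,a_r\subset T$ such that $f(a_1),\dots,f(a_r)$ span $W(T)$. By Lemma \ref{lemma-g3}, the points $a_1,\dots,a_r$ span $T$. Let $a'_i$ be the point of $T'$ orthogonal to all $a_j$ with $j\ne i$. Then $f(a'_i)$ is orthogonal to these $f(a_j)$. It is not orthogonal to $W(T)$, so $f(a'_i)\not\perp f(a_i)$.
\end{proof}

For distinct orthogonal points $a,b$ we write $a\succ b$ if all points of the line $a+b$ other than $a$ have the image $f(b)$. Such a line is called {\it special}. In this case, $f(a)\ne f(b)$ and the relation $b\succ a$ fails.

\section{Proof of Theorem \ref{main-2}. The case when there is a special line}
We show that the condition (2) holds. By Lemma \ref{lemma-g4}, there is a good frame $\Sigma$ containing a pair of points related by $\succ$.

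\begin{lemma}\label{lemma-s1}
If $a,b\in\Sigma$ and $a\succ b$, then the following assertions hold:
\begin{enumerate}
\item[{\rm (i)}] every point $x$ with $f(x)\not\perp f(b)$ is orthogonal to $a$;
\item[{\rm (ii)}] $b'\succ a'$;
\item[{\rm (iii)}] for every $e\in\Sigma\setminus\{a,b,a',b'\}$ we have $a\succ e$ or $e\succ b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Some point of $a+b$ is orthogonal to $x$. Its image is not $f(b)$, so this point is $a$.

(ii). A point $x\subset a'+b'$ distinct from $b'$ is not orthogonal to $a$. By (i), $f(x)\perp f(b)$. Since $f(x)\subset f(a')+f(b')$, we get $f(x)=f(a')$.

(iii). Suppose that $a\succ e$ fails. Then there is a point $z\subset a+e$ such that $z\ne a$ and $f(z)\ne f(e)$. Both $f(a)$ and $f(z)$ lie outside the line $E=f(e)+f(b)$. Let $w_1,w_2$ be any points of $e+b$ distinct from $e$. The lines $a+w_1$ and $z+w_2$ meet in a point $w\not\subset a+e$. The line $e+w$ meets $a+b$ in a point distinct from $a$, hence $W(e+w)=E$ and $f(w)\subset E$. The line $W(a+w_1)$ meets $E$ only in $f(w_1)$, and $W(z+w_2)$ meets $E$ only in $f(w_2)$. So, $f(w_1)=f(w)=f(w_2)$ and $e\succ b$.
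\end{proof}

For $b\in\Sigma$ let $U(b)$ be the set of all $a\in\Sigma$ with $a\succ b$. It contains neither $b$ nor $b'$. We fix $b$ for which $|U(b)|$ is maximal; then $U(b)$ is non-empty.

\begin{lemma}\label{lemma-s2}
If $a\in U(b)$, then $b\succ a'$ fails. For every $e\in\Sigma\setminus\{b,b'\}$ at least one of $e,e'$ belongs to $U(b)$.
\end{lemma}

\begin{proof}
Suppose that $a\in U(b)$ and $b\succ a'$. Then $a'\notin U(b)$, and (iii) shows that $e\succ a'$ for every $e\in U(b)\setminus\{a\}$. Also, $b'\succ a'$ by (ii). So, $U(a')$ contains $U(b)\setminus\{a\}$ together with $b$ and $b'$, contrary to the choice of $b$.

Suppose that $e,e'\notin U(b)$ and take $a\in U(b)$. By (iii), $a\succ e'$. Then $e\succ a'$ by (ii). Applying (iii) to this pair and $b$, we obtain $e\succ b$ or $b\succ a'$. Both relations are excluded.
\end{proof}

Thus $U(b)$ contains $r-1$ mutually orthogonal points. Let $K$ be their sum. Then $S=K+b'$ is a maximal singular subspace.

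\begin{lemma}\label{lemma-s3}
If $f(x)\not\perp f(b)$, then $x\subset S$.
\end{lemma}

\begin{proof}
By (i), $x\perp K$, and it remains to show that $x\perp b'$. Suppose that this fails. Take $a\in U(b)$ contained in $K$. We use the letters $a,a',b,b'$ also for vectors which span these points and satisfy $(a,a')=(b,b')=1$. For $t\in\R$ the points
$$w=\langle a'+tb\rangle\;\mbox{ and }\;w^*=\langle b'-ta\rangle$$
are orthogonal. Since $x\not\perp w^*$, the line $w+w^*$ contains a point
$$y=\langle a'+tb+s(b'-ta)\rangle$$
orthogonal to $x$. This point is orthogonal to $\langle b-sa\rangle$ and $\langle a'+sb'\rangle$. Their images are $f(b)$ and $f(a')$, because $a\succ b$ and $b'\succ a'$. So, $f(y)$ is orthogonal to the line $E=f(a')+f(b)$. We have $f(w)\subset E$, while $f(w^*)\subset f(a)+f(b')$ is not orthogonal to $E$. Hence $f(w)$ is the only point of $W(w+w^*)$ orthogonal to $E$, and $f(y)=f(w)$.

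Therefore, $f(x)\perp f(w)$ for all points $w\subset a'+b$ distinct from $b$. By Lemma \ref{lemma-s2}, these $f(w)$ are not all equal, so they span $E$. Then $f(x)\perp f(b)$, a contradiction.
\end{proof}

So, the condition (2) holds with $c=f(b)$.

\section{Proof of Theorem \ref{main-2}. The case when there are no special lines}
Every line is a real projective line. We call a line $L$ {\it wild} if every non-empty fibre of $f|_L$ is dense in $L$.

\begin{lemma}\label{lemma-dich}
One of the following possibilities is realized:
\begin{enumerate}
\item[$\bullet$] $f$ is injective on every line;
\item[$\bullet$] all lines are wild and $f$ is not Lebesgue measurable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Suppose that a line $\ell$ contains a point $z$ and another point with the same image. Let $\pi$ be a plane containing $\ell$, and let $L\subset\pi$ be any line with $f(z)\not\subset W(L)$. Such lines exist, since $\dim W(\pi)=3$. We show that $L$ is wild.

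Put $o_1=\ell\cap L$ and choose a point $o_2\subset L$ with $f(o_2)\ne f(o_1)$. The points $f(z),f(o_1),f(o_2)$ are independent. Take affine coordinates on the complement of $L$ in $\pi$ whose origin is $z$ and whose $i$-th axis is $z+o_i$. Let $I_i$ be the set of non-zero coordinates of the points on the $i$-th axis which are sent to $f(z)$, and let $J_i$ be its complement in $\R\setminus\{0\}$. Then $I_1\ne\emptyset$. Also, $J_1,J_2\ne\emptyset$, because the axes are not special. The points of $L$ other than $o_1$ are the directions $(u,1)$, $u\in\R$. Denote by $P_1\subset\R$ the group of all translations of $u$ which preserve $f$. The group $P_2$ is defined similarly by means of the directions $(1,u)$. Since $L$ is not special, both groups are distinct from $\R$.

Let $s\in I_1$ and $h\in J_2$. The line joining $o_1$ and $(0,h)$ goes into a line which does not contain $f(z)$. So, for every $u$ the point $m=(uh,h)$ satisfies $f(m)\ne f(z)$. The lines joining $m$ with $z$ and with $(s,0)$ both go into $f(z)+f(m)$, and this line meets $W(L)$ in one point. Hence the directions $(u,1)$ and $(u-s/h,1)$ have the same image. Together with the symmetric argument, this gives
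\begin{equation}\label{eq-per}
I_1/J_2\subset P_1\;\mbox{ and }\;I_2/J_1\subset P_2.
\end{equation}
If $I_2$ were empty, then we would have $P_1=\R$. So, all four sets are non-empty and both groups are non-trivial. One of $I_1,J_1$ is uncountable, hence some $P_i$ is dense in $\R$. Then every fibre of $f|_L$ containing a point distinct from $o_i$ is dense. The fibre of $o_i$ contains such a point, since the other group moves $o_i$. Thus $L$ is wild.

(2). Let $L'\subset\pi$ be a line with $W(L')\ne W(L)$. There is a point of $L$ whose image is not contained in $W(L')$, and its fibre in $L$ is infinite. By (1), $L'$ is wild. Repeating this argument with $L'$ in place of $L$, we see that all lines of $\pi$ are wild. Since any two lines are joined by a sequence of coplanar lines, every line is wild.

(3). Now, (1) applies to every line $\ell$ and each of its points $z$. If $I_1$ is measurable, then $I_1$ or $J_1$ has positive measure. By \eqref{eq-per} and Steinhaus' theorem, $P_1$ or $P_2$ coincides with $\R$, which is impossible. So, the restriction of $f$ to any line has a non-measurable fibre. Applying Fubini's theorem to a family of parallel lightlike lines of $M$, we conclude that $f$ is not measurable.
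\end{proof}

\begin{lemma}\label{lemma-wild}
If all lines are wild, then every non-empty fibre of $f$ is dense in $\Q$ and $d\le 1$.
\end{lemma}

\begin{proof}
Let $V_0$ be spanned by a good frame and let $U$ be $V$ or $V_0$. For $x\in\Q(U)$ denote by $F$ the set of all points of $U$ sent to $f(x)$. Its closure $\overline{F}$ contains every point of $U$ which is orthogonal to a point of $F$. Consider $y\in\Q(U)$ non-orthogonal to $x$. Take $m\in\Q(U)$ orthogonal to $x$ and $y$, and a line $L\subset U$ through $y$ which is not orthogonal to $m$. There are points $m_j\in F$ on $x+m$ converging to $m$. The points $L\cap m_j^{\perp}$ belong to $\overline{F}$ and converge to $y$. So, $F$ is dense in $\Q(U)$.

Suppose that $d\ge 2$ and put $Z=V_0^{\perp}$. Let $\Sigma'$ be the image of our frame and let $c,c'\in\Sigma'$ be non-orthogonal. Take orthogonal vectors $X,Y\in V_0$ with $Q(X)=Q(Y)=1$. The hyperplane $X^{\perp}\cap V_0$ of $V_0$ is spanned by $2r-1$ points. By the density, we can replace them by arbitrarily close points of $V_0$ whose images form $\Sigma'\setminus\{c'\}$. The new points span $X_1^{\perp}\cap V_0$ for a vector $X_1\in V_0$ close to $X$. The only point orthogonal to all elements of $\Sigma'\setminus\{c'\}$ is $c$. Therefore, every point of the form $\langle X_1+z\rangle$, $z\in Z$ goes to $c$. Similarly, there is $Y_1\in V_0$ close to $Y$ such that every point $\langle Y_1+z'\rangle$, $z'\in Z$ goes to $c'$.

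The Gram matrix of $X_1,Y_1$ is positive definite. Since $Z$ is negative definite and $\dim Z\ge 2$, the negative of this matrix is the Gram matrix of some $z,z'\in Z$. Then $\langle X_1+z\rangle$ and $\langle Y_1+z'\rangle$ are orthogonal points with non-orthogonal images, a contradiction.
\end{proof}

\begin{lemma}\label{lemma-inj}
If $f$ is injective on every line, then it is induced by a linear similarity of $V$.
\end{lemma}

\begin{proof}
By the Fundamental Theorem of Projective Geometry, the restriction of $f$ to every maximal singular subspace is induced by a linear isomorphism. Let $T,T'$ be as in Lemma \ref{lemma-g2}. Composing $f$ with an isometry, we assume that $f$ fixes all points of $T$ and $W(T')=T'$. A point of $T'$ is determined by the hyperplane of $T$ orthogonal to it, so $f$ fixes all points of $T'$.

For non-zero orthogonal vectors $u\in T$ and $v\in T'$ there is $\kappa\ne 0$ such that
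$$f(\langle u+tv\rangle)=\langle u+\kappa tv\rangle,\;\;\;t\in\R.$$
The linearity of $f$ on $\langle v\rangle+(v^{\perp}\cap T)$ shows that for fixed $v$ the scalar $\kappa$ does not depend on $u$. Similarly, for fixed $u$ it does not depend on $v$. Since $r\ge 3$, any two vectors of $T'$ are orthogonal to a common non-zero vector of $T$. So, $\kappa$ is constant. Hence on the points of $V_0=T\oplus T'$ the map $f$ is induced by the similarity $l(u+v)=u+\kappa v$ of $V_0$. This proves the statement for $d=0$.

Let $d>0$ and $Z=V_0^{\perp}$. Consider a point $\langle X+z\rangle$ with $X\in V_0$ and non-zero $z\in Z$. Then $Q(X)>0$ and $X^{\perp}\cap V_0$ is spanned by points. So, the image of our point is orthogonal to $l(X^{\perp}\cap V_0)$ and is spanned by $l(X)+\psi(X,z)$ for a unique $\psi(X,z)\in Z$. This vector is isotropic, which forces $\kappa>0$. Then $l$ extends to a similarity of $V$, and we can assume that $l$ is the identity. For orthogonal isotropic vectors $X+z$ and $Y+z'$ we get
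\begin{equation}\label{eq-psi}
(\psi(X,z),\psi(Y,z'))=-(X,Y)=(z,z').
\end{equation}
Since $Z$ is definite, this implies that $\psi(X,z)=\psi(Y,z)$ whenever $X+z$ and $Y+z$ are orthogonal.

Let $X+z$ and $Y+z$ be any isotropic vectors with linearly independent $X,Y$. There is an isotropic $u\in X^{\perp}\cap V_0$ with $(u,Y)\ne 0$. For a suitable $t$ the isotropic vector $X+tu+z$ is orthogonal to both $X+z$ and $Y+z$, so $\psi(X,z)=\psi(Y,z)$. For dependent $X,Y$ we pass through a third vector. Thus $\psi$ depends only on $z$. For any $z,z'\in Z$ there are $X,Y\in V_0$ with the opposite Gram matrix. By \eqref{eq-psi}, the map $\psi$ (with $\psi(0)=0$) preserves the form, i.e.\ it is a linear isometry of $Z$. The map $f$ is induced by the isometry $X+z\mapsto X+\psi(z)$.
\end{proof}

Lemmas \ref{lemma-dich}--\ref{lemma-inj} complete the proof of the first part of Theorem \ref{main-2}.

\section{Proof of Theorem \ref{main-1}. Extension to the points at infinity}
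Let $\varphi:M\to M$ be a lightlikeness preserver for which the condition (2) of Theorem \ref{main-1} fails. By Subsection \ref{sub-inf}, this means the following:
\begin{equation}\label{eq-H}
\begin{array}{c}
\mbox{for every point $c$ and every point $\xi$ at infinity}\\
\mbox{there is $x\in M$ such that $x\not\perp\xi$ and $\varphi(x)\not\perp c$.}
\end{array}
\end{equation}
We will extend $\varphi$ to an orthogonality preserving transformation of $\Q$. New values are obtained by intersecting maximal cliques.

\begin{lemma}\label{lemma-e1}
Let $f:D\to\Q$ preserve orthogonality and let $\xi$ be a point. Denote by ${\mathcal T}$ the set of all maximal singular subspaces containing $\xi$ and a point of $D$. Suppose that ${\mathcal T}\ne\emptyset$, every $T\in{\mathcal T}$ is spanned by points of $D$, and
$$\dim W(T)=r,\;\;\;\dim(W(T)\cap W(T'))\ge r-1$$
for all $T,T'\in{\mathcal T}$ with $\dim(T\cap T')\ge r-1$. Then there is a point orthogonal to $f(x)$ for all $x\in D$ orthogonal to $\xi$.
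\end{lemma}

\begin{proof}
For distinct $T,T'\in{\mathcal T}$ take $x\in D$ contained in $T'$ and not in $T$. Then $T_x\in{\mathcal T}$ and $T_x\cap T'$ is larger than $T\cap T'$. Since $\xi\subset T\cap T'$, we reach $T'$ from $T$ in at most $r-1$ such steps. Therefore, $W(T)\cap W(T')\ne 0$.

Choose $T,T'\in{\mathcal T}$ for which $I=W(T)\cap W(T')$ has the least dimension. Suppose that $x\in D$, $x\perp\xi$ and $f(x)\not\perp I$. Then $T'_x\in{\mathcal T}$ and $W(T'_x)=W(T')_{f(x)}$. By Lemma \ref{lemma-proj}, this contradicts the minimality. So, every point of $I$ is as required.
\end{proof}

A singular subspace is called {\it proper} if it contains a point of $M$. Every singular subspace not containing $\omega$ lies in a proper maximal singular subspace. In the next two lemmas, $W$ refers to the map $\varphi$ defined on $M$.

\begin{lemma}\label{lemma-e2}
We have $\dim W(S)\ge\dim S$ for every proper singular subspace $S$.
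\end{lemma}

\begin{proof}
Let $\dim S\ge 2$. Take points $s,\xi\subset S$ such that $s\in M$ and $\xi$ is at infinity. By \eqref{eq-H}, there is $x\in M$ with $x\not\perp\xi$ and $\varphi(x)\not\perp\varphi(s)$. The hyperplane $x^{\perp}\cap S$ of $S$ is distinct from $\omega^{\perp}\cap S$, i.e.\ it is proper. We conclude by induction as in Lemma \ref{lemma-g1}.
\end{proof}

\begin{lemma}\label{lemma-e3}
If $T,T'$ are proper maximal singular subspaces and $H=T\cap T'$ is $(r-1)$-dimensional, then $I=W(T)\cap W(T')$ has dimension at least $r-1$.
\end{lemma}

\begin{proof}
If $H$ is proper, then Lemma \ref{lemma-e2} applies. Let $H\subset\omega^{\perp}$. For every $x\in M$ non-orthogonal to $H$, the subspaces
$$x^{\perp}\cap T,\;\;x^{\perp}\cap T',\;\;x+(x^{\perp}\cap H)$$
are proper and $(r-1)$-dimensional. The last of them lies in $T_x\cap T'_x$, so
\begin{equation}\label{eq-adj}
\dim(W(T_x)\cap W(T'_x))\ge r-1.
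\end{equation}
If $I\ne 0$, then by \eqref{eq-H} we can choose $x$ with $\varphi(x)\not\perp I$. In this case, $W(T_x)=W(T)_{\varphi(x)}$ and $W(T'_x)=W(T')_{\varphi(x)}$. By Lemma \ref{lemma-proj}, the left side of \eqref{eq-adj} equals $\dim I$, and we are done.

Suppose that $I=0$. The parts of $T$ and $T'$ in $M$ are distinct cosets of a maximal singular subspace $A\subset M$, and they differ by a vector of $A^{\perp}$. Fix a hyperplane $A_1$ of $A$ and $v\in A\setminus A_1$. Let $S\subset T$ and $S'\subset T'$ be the hyperplanes whose parts in $M$ are $s+A_1$ and $s'+A_1$, where $s$ and $s'$ are arbitrary points of $M$ in $T$ and $T'$. Put $n=s'-s$; then $n\in A^{\perp}\setminus A$. There is a vector $y\in M$ orthogonal to $A_1$ and $n$ with $(y,v)\ne 0$. Adding a multiple of $v$ to $y$, we achieve $Q(y)=-Q(n)/4$. The point $x=s+n/2+y$ of $M$ is orthogonal to $S$ and $S'$, but not to $H$. Since $S\subset T_x$ and $S'\subset T'_x$, it follows from \eqref{eq-adj} that the form has rank at most $1$ on $W(S)\times W(S')$.

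The form is non-degenerate on $W(T)\times W(T')$, and the dimensions of $W(S)$ and $W(S')$ are at least $r-1$. Therefore, $r=3$, both these dimensions equal $2$, and $W(S)$ contains the point $W(T)\cap W(S')^{\perp}$. This holds for all $s$ and $s'$. The lines $W(S)$ span $W(T)$, so there are at least two of them. Similarly, there are at least two distinct points $W(T)\cap W(S')^{\perp}$. We obtain two distinct lines with two common points, which is impossible.
\end{proof}

By Lemmas \ref{lemma-e1}--\ref{lemma-e3}, for every point $\xi\ne\omega$ at infinity there is a point orthogonal to all $\varphi(x)$ with $x\in M$, $x\perp\xi$. We choose one such point and denote it by $\varphi(\xi)$. It is contained in $W(T)$ for every proper maximal singular subspace $T\supset\xi$. So, the extended map preserves the orthogonality of any two points whose sum does not contain $\omega$.

\begin{lemma}\label{lemma-e4}
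The extended map preserves orthogonality on $\Q\setminus\{\omega\}$.
\end{lemma}

\begin{proof}
Let $T$ be a maximal singular subspace containing $\omega$. A line of $T$ through $\omega$ will be called {\it bad} if two of its points have non-orthogonal images. A point of $T$ distinct from $\omega$ is {\it regular} if it lies on no bad line. Points on distinct lines of $T$ through $\omega$ have orthogonal images. Hence the bad lines give mutually orthogonal hyperbolic planes, and their number $m$ is finite. The images of the regular points span a singular subspace $E$ orthogonal to these planes, so $\dim E\le r-m$. Suppose that $m\ge 1$.

Put $H_0=T$. For $i=1,\dots,r-1$ we successively choose a regular point $s_i\subset H_{i-1}$ and $x_i\in M$ with $\varphi(x_i)\not\perp\varphi(s_i)$, and put $H_i=x_i^{\perp}\cap H_{i-1}$. This is possible: $H_1$ does not contain $\omega$, it has precisely $m$ non-regular points, and $\dim H_{i-1}=r-i+1\ge 2$. We have $\varphi(s_j)\perp\varphi(x_i)$ for $j>i$, so the points $\varphi(s_1),\dots,\varphi(s_{r-1})$ are independent. Hence $m=1$. By \eqref{eq-H}, we can then choose $x_2$ non-orthogonal to the unique non-regular point of $H_1$. With this choice, the point $s_r=H_{r-1}$ is regular and $\varphi(s_1),\dots,\varphi(s_r)$ are independent. This contradicts $\dim E\le r-1$.
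\end{proof}

Now, let $W$ refer to the extended map. The proof of Lemma \ref{lemma-g1}, with $s\ne\omega$ and $x\in M$, shows that $\dim W(S)\ge\dim S$ for all singular subspaces $S\ne\omega$. So, Lemma \ref{lemma-e1} applies to $D=\Q\setminus\{\omega\}$ and $\xi=\omega$. It provides a value at $\omega$, and we obtain an orthogonality preserving map $f:\Q\to\Q$ which extends $\varphi$.

We apply Theorem \ref{main-2} to $f$. Every maximal singular subspace is orthogonal to each of its points at infinity, so the condition (2) is excluded by \eqref{eq-H}. The condition (3) for $f$ implies the condition (3) for $\varphi$. Finally, let $f$ be induced by a linear similarity. Since $f(M)\subset M$, the point $f^{-1}(\omega)$ is orthogonal to no point of $M$. Then it is $\omega$, and $\varphi$ is a similarity of $M$.

\section{Proof of Theorems \ref{main-1} and \ref{main-2}. Counterexamples for $d\le 1$}
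Let $d\le 1$. Choose coordinates in which the quadratic form of $V$ is
$$x_1y_1+\dots+x_ry_r-z^2,$$
where $z$ is absent if $d=0$. The axes of the coordinates $x_i,y_i$ form a frame $\Sigma$. By the axiom of choice, the field $\R$ embeds in an algebraic closure of the field of $2$-adic numbers. So, the $2$-adic absolute value extends to a non-archimedean absolute value $\|\cdot\|$ on $\R$ whose non-zero values are rational powers of $2$. Put $\alpha_i=2^{i\sqrt{2}}$.

For a non-zero isotropic vector $v$ consider the $2r$ numbers
$$\alpha_i\|x_i\|,\;\;\alpha_i^{-1}\|y_i\|,\;\;\;i=1,\dots,r.$$
They are not all zero, and the non-zero ones are mutually distinct. So, their maximum $\nu(v)$ is attained at a unique coordinate, which we call {\it dominant}. It depends only on $\langle v\rangle$. Note that
$$\|z\|^2\le\max_i\|x_iy_i\|<\nu(v)^2.$$
Let $f(\langle v\rangle)\in\Sigma$ be the axis of the dominant coordinate.

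\begin{lemma}
The map $f$ preserves orthogonality, and the preimage of every point of $\Sigma$ is dense in $\Q$.
\end{lemma}

\begin{proof}
Suppose that the images of $\langle v\rangle$ and $\langle w\rangle$ are non-orthogonal; say, $x_i$ is dominant for $v$ and $y_i$ is dominant for $w$. In the sum
$$2(v,w)=\sum_j\bigl(x_j(v)y_j(w)+y_j(v)x_j(w)\bigr)-2z(v)z(w),$$
the term $x_i(v)y_i(w)$ has the absolute value $\nu(v)\nu(w)$ and all other terms are strictly smaller. Hence $(v,w)\ne 0$.

The points with $x_1=1$ form a dense subset of $\Q$. They are parametrized by $z$ and $x_j,y_j$, $j\ge 2$, and $y_1$ is determined by the equation of the quadric. If all parameters are rational numbers with sufficiently small $\|\cdot\|$, then $x_1$ is dominant. Such rational numbers are dense in $\R$ in the usual topology. The other coordinates are treated in the same way.
\end{proof}

Every point $c$ is non-orthogonal to a point of $\Sigma$, so the set of all $x$ with $f(x)\not\perp c$ is dense in $\Q$. Also, the range of $f$ is finite. Therefore, the conditions (1) and (2) of Theorem \ref{main-2} fail.

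The isometry group of $V$ is transitive on $\Q$, so the coordinates can be chosen such that no point of $\Sigma$ is orthogonal to $\omega$. Then $\Sigma\subset M$, and the restriction of $f$ to $M$ is a lightlikeness preserving transformation for which the conditions (1) and (2) of Theorem \ref{main-1} fail.

\end{document}
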